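\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\ZZ{\mathbb{Z}}\def\C{\mathbb{C}}\def\ff{\mathbb{F}}
\def\Ql{\overline{\mathbb{Q}}_\ell}
\def\Z{\mathbf{Z}}\def\x{\mathbf{x}}\def\y{\mathbf{y}}\def\z{\mathbf{z}}
\def\HH{\mathbf{H}}\def\DHH{\mathbf{DH}}\def\U{\mathbf{U}}
\def\Ht{\mathbf{H}^{\mathrm{tor}}}\def\Hv{\mathbf{H}^{\mathrm{vec}}}
\def\cE{\mathcal{E}}\def\cF{\mathcal{F}}\def\cG{\mathcal{G}}
\def\cL{\mathcal{L}}\def\cM{\mathcal{M}}\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}\def\cT{\mathcal{T}}\def\Cc{\mathsf{C}}
\def\ov{\overline}\def\ot{\otimes}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\Spr}{Spr}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\coker}{coker}

\newtheorem{thm}{Theorem}[section]
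\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cusp eigenforms on an elliptic curve]{Cusp Eigenforms on an Elliptic Curve without the Langlands Correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fratila determined the unramified cusp eigenforms on an elliptic curve over a finite field and decomposed its Hall algebra into twisted spherical Hall algebras. We give a short proof of both theorems. It uses no Langlands correspondence, multiplicity one theorem or $L$-functions, and it treats each rank directly. The main step reduces to the fact that a nontrivial rank one local system on an elliptic curve has no cohomology.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
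\tableofcontents

\section{Introduction}

\subsection{} An unramified cusp eigenform for $\GL_n$ over a function field is a function on the rank $n$ vector bundles of a curve. One can rarely write such a function down. Elliptic curves are an exception: Fratila~\cite{Fr} found a formula for all their cusp eigenforms, and with it the structure of the Hall algebra of coherent sheaves. The purpose of this paper is to derive these results from one geometric computation.

\subsection{} Let $X$ be an elliptic curve over $\ff_q$, and let $X_n$ be its base change to $\ff_{q^n}$. Following Kapranov~\cite{Ka}, one assembles the automorphic forms of all ranks and the Hecke operators into the Hall algebra $\HH$. Burban and Schiffmann~\cite{BS} made $\SL_2(\ZZ)$ act on its Drinfel'd double $\DHH$, and described the spherical subalgebra by generators and relations.

To a character $\rho$ of $\Pic^0(X_n)$ with $n$ distinct Galois conjugates, Fratila attaches a function $T_n^\rho$ on rank $n$ bundles and a subalgebra $\U^{\rho,+}\subset\HH$. His two main theorems are the following.

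\begin{thm}[see Theorem~\ref{T:cusp}]
The functions $T_n^\rho$ are cusp eigenforms. Up to scalars and twists by characters of the degree, there are no others.
\end{thm}

\begin{thm}[see Theorem~\ref{T:Hall}]
Each $\U^{\rho,+}$ has a presentation of Burban--Schiffmann type, and the bialgebra $\HH$ is the restricted tensor product of the $\U^{\rho,+}$.
\end{thm}

The proof in~\cite{Fr} takes the existence of the eigenforms, with their eigenvalues, from Lafforgue's theorem~\cite{Laf}. It identifies them by a computation of Hall numbers, inside an induction on the rank that runs through both theorems. Kapranov, Schiffmann and Vasserot~\cite{KSV} obtained the tensor decomposition in another way, from their description of the Hall algebra of any curve as a shuffle algebra. That description rests on multiplicity one, Rankin--Selberg $L$-functions and the functional equations of Eisenstein series.

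\subsection{} We start instead from a vanishing statement (Proposition~\ref{P:van}). The Hecke algebra has generators indexed by characters, and we show that those which do not belong to $\rho$ annihilate $T_n^\rho$. The sum to be computed is a trace of Frobenius on a direct summand of the cohomology of a space of flags. The whole cohomology is zero, as one sees by moving the point of one Hecke modification along $X$.

No further counting is needed. A Hecke operator at the origin is an average over all characters, so the vanishing determines the remaining eigenvalues. It also forces cuspidality. The relations of the Hall algebra follow, and a comparison of two bases proves the presentation and the tensor decomposition together.

Like~\cite{Fr}, we rely on Atiyah's theorem, the classical Hall algebra, and two results of~\cite{BS}: the $\SL_2(\ZZ)$ action and the monomial basis of the abstract algebra defined by their relations. In place of the theory of automorphic forms we use the Grothendieck--Lefschetz trace formula and Springer theory for $\GL_N$. The latter enters as Laumon's local formula for torsion sheaves (Theorem~\ref{T:Laumon}).

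\subsection{} The method has several antecedents. Proposition~\ref{P:van} is modelled on the disjointness theorem of Deligne and Lusztig~\cite{DL}. The stratification in its proof is the one behind the Hecke property of Eisenstein sheaves~\cite{La2,BG}. Averaging against Laumon's sheaf, and deducing cuspidality from a vanishing theorem, are themes of~\cite{FGV}, although we do not use the vanishing theorem of that paper. Springer sheaves on semistable bundles over an elliptic curve are studied in~\cite{S1,BN,He}. The elements $T_n^\rho$, Lemma~\ref{L:der} and the shape of the formulas in Section~\ref{S:proofs} come from~\cite{Fr}, and the lattice arguments of Step~4 and Lemma~\ref{L:gen} come from~\cite{BS}. No result of~\cite{Fr} is assumed.

\subsection{} Sections~\ref{S:not}--\ref{S:tw} contain the definitions, and Section~\ref{S:main} the precise statements. The vanishing is proved in Section~\ref{S:van} and the theorems in Section~\ref{S:proofs}. Two elementary lemmas are placed in the Appendix.

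\section{Notations and Atiyah's theorem}\label{S:not}

This section fixes our conventions on characters and on semistable sheaves.

\subsection{} Let $x_0$ be the origin of $X$, let $\ominus$ denote subtraction in the group law, and let $\iota$ be the inversion. Write $F$ for the Frobenius and $\ov X$ for the curve over $\ov\ff_q$. We identify $A_N:=X(\ff_{q^N})$ with $\Pic^0(X_N)$ by $y\mapsto\cO(y-x_0)$. A closed point $x$ has degree $|x|$, and $q_x=q^{|x|}$. Fix $\Ql\simeq\C$ with $\ell\nmid q$, and put
\[
v=q^{-1/2},\qquad [N]=\frac{v^{-N}-v^N}{v^{-1}-v},\qquad
c_N=\frac{v^N[N]\,|A_N|}{N},\qquad \kappa_n=n(v^{-1}-v).
\]
Let $\Z^*=\ZZ^2\setminus\{0\}$, and let $\Z^+$ consist of the $(r,d)$ with $r>0$, or with $r=0$ and $d>0$. For $\x\in\Z^*$, let $\delta(\x)\ge1$ be the greatest common divisor of its coordinates.

\subsection{} A character of $A_n$ is \emph{primitive} if its $F$-orbit has $n$ elements. Let $\cP_n$ be the set of such orbits and $\cP=\coprod_n\cP_n$. We use the same letter for an orbit and a representative. For $n\mid N$ let $\Nm:A_N\to A_n$ be the norm. By Lemma~\ref{L:norm}, every character $\chi$ of $A_N$ lies in the orbit of $\rho\circ\Nm$ for a unique $n\mid N$ and a unique $\rho\in\cP_n$, and this orbit has $n$ elements. We call $\rho$ the \emph{type} of $\chi$. Composing with a norm does not change the type.

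\subsection{} We recall the following from~\cite{At} and~\cite[\S1]{BS}. The class of a coherent sheaf is $(\rk,\deg)\in\ZZ^2$. Let $\Cc_\mu$ be the category of semistable sheaves of slope $\mu$, so that $\Cc_\infty$ consists of the torsion sheaves. There are finitely many semistable sheaves in each class. We have $\mathrm{Ext}^1(\Cc_\mu,\Cc_\nu)=0$ for $\mu<\nu$, so Harder--Narasimhan filtrations split.

Modulo the shift $[2]$, the functor $S=-\ot\cO(x_0)$ and the spherical twist $T_\cO$ generate an action of $\SL_2(\ZZ)$ on the derived category. It induces the standard action on classes, and $-1$ acts by $\iota^*[1]$. If $\gamma(0,1)\in\Z^+$ has slope $\mu$, then $\gamma$ gives an exact equivalence $\Cc_\infty\to\Cc_\mu$. In particular we have
\[
\Phi=S^{-1}T_\cO^{-1}:\Cc_\infty\xrightarrow{\ \sim\ }\Cc_0,\qquad
\Phi(\cO_y)=\cO(y-x_0)\ \text{ on }\ov X .
\]
The functors $\Phi^{\pm1}$ are integral transforms, concentrated in one degree on these categories. By cohomology and base change, the equivalence therefore holds for flat families as well. Moreover
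\begin{equation}\label{E:dual}
\Phi(\tau)^\vee\simeq\Phi(\iota^*\tau)\qquad(\tau\in\Cc_\infty).
\end{equation}
Indeed, an indecomposable object of $\Cc_0$ is determined by its length and its simple constituent, and the constituents can be compared on $\ov X$.

\section{The Hall algebra and its Hecke operators}\label{S:Hall}

Here we recall the Hall algebra and its double from~\cite[\S\S2--3]{BS}, and record three formal properties of Hecke operators.

\subsection{} The space $\HH$ consists of the finitely supported complex functions on isomorphism classes of coherent sheaves. Write $[\cF]$ for the characteristic function of $\cF$, and $\langle(r,d),(r',d')\rangle=rd'-r'd$. The product and the hermitian form are
\[
(fg)(\cF)=\sum_{\cG\subset\cF}v^{-\langle\cF/\cG,\cG\rangle}f(\cF/\cG)g(\cG),\qquad
(f,g)=\sum_\cF\frac{f(\cF)\ov{g(\cF)}}{|\Aut\cF|}.
\]
The coproduct is defined by $(\Delta f,a\ot b)=(f,ab)$. It is an algebra homomorphism to a completion of $\HH\ot\HH$, and bialgebras are understood in this topological sense. The functions supported on torsion sheaves and on vector bundles form subalgebras $\Ht$ and $\Hv$. If $V$ is a bundle and $\tau$ is torsion, then $[V\oplus\tau]$ is a multiple of $[V][\tau]$.

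The double $\DHH$ is generated by $\HH$ and a second copy $\HH^-$. For $b=\sum b_\cF[\cF]$ we put $b^-=\sum\ov{b_\cF}\,[\cF]^-$; note the complex conjugation. In Sweedler's notation the defining relations are
\begin{equation}\label{E:double}
\sum(a_{(1)},b_{(2)})\,b_{(1)}^-a_{(2)}=\sum(a_{(2)},b_{(1)})\,a_{(1)}b_{(2)}^- .
\end{equation}
Multiplication $\HH\ot\HH^-\to\DHH$ is bijective. By~\cite[Cor.~3.10]{BS}, $\SL_2(\ZZ)$ acts on $\DHH$ by algebra automorphisms. On semistable sheaves this is the action of Section~\ref{S:not}, with $[\cF]^-$ standing for $\cF[1]$.

\subsection{} For a closed point $x$ and a partition $\mu$, let $\cO_x^{(\mu)}=\bigoplus_i\cO/\cO(-\mu_ix)$. By~\cite[Ch.~III]{Mac}, the Hall bialgebra of sheaves supported at $x$ is the ring of symmetric functions. The elementary and Schur functions are
\[
e_{k,x}=q_x^{k(k-1)/2}[\cO_x^{\oplus k}],\qquad
s_{\lambda,x}=\sum_\mu\widetilde K_{\lambda\mu}(q_x)[\cO_x^{(\mu)}],
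\]
where $\widetilde K_{\lambda\mu}(t)=t^{\sum(i-1)\mu_i}K_{\lambda\mu}(t^{-1})$ is the modified Kostka--Foulkes polynomial. The power sums are
\[
p_{k,x}=\sum_{|\mu|=k}\ \prod_{i=1}^{l(\mu)-1}(1-q_x^i)\ [\cO_x^{(\mu)}].
\]
They are primitive for $\Delta$ and pairwise orthogonal, with $\|p_{k,x}\|^2=k/(q_x^k-1)$. The algebra $\Ht$ is the polynomial ring on all the $p_{k,x}$.

\subsection{Hecke operators} For $h\in\Ht$ and $f\in\Hv$, let $h\bullet f$ be the restriction of $hf$ to vector bundles. This is an action of $\Ht$, because the functions vanishing on bundles form a left ideal. It commutes with $S$. For $h$ of degree $N$ and $f$ of rank $r$ it is $v^{rN}$ times the usual Hecke operator. From the definition,
\begin{equation}\label{E:top}
e_{r,x_0}\bullet f=v^rSf,\qquad e_{k,x_0}\bullet f=0\ \ (k>r)\qquad\text{if $f$ has rank $r$}.
\end{equation}

\begin{lemma}\label{L:der}
If $h\in\Ht$ is primitive, then $h\bullet f=[h,f]$. In particular $h$ acts on $\Hv$ by a derivation.
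\end{lemma}
\begin{proof}
Since $fh$ vanishes on bundles, it suffices to show that $[h,f]$ is orthogonal to $[V][\tau]$ for every bundle $V$ and torsion sheaf $\tau\ne0$. This pairing equals $([h\ot1+1\ot h,\Delta f],[V]\ot[\tau])$. The only term of $\Delta f$ whose second factor has rank zero is $f\ot1$, and it contributes $([h,f]\ot1,[V]\ot[\tau])=0$.
\end{proof}

\begin{lemma}\label{L:adj}
Put $(Df)(V)=\ov{f(V^\vee)}$. The adjoint of $f\mapsto h\bullet f$ on $\Hv$ is $h^*f=D(h\bullet Df)$.
\end{lemma}
\begin{proof}
For $h$ of degree $N$ and $f,g$ of rank $r$,
\[
(f,h\bullet g)=v^{rN}\sum_{V,W}\ \sum_{\phi:V\hookrightarrow W}
\frac{f(W)\,\ov{h(\coker\phi)}\,\ov{g(V)}}{|\Aut V|\,|\Aut W|}.
\]
The map $\phi$ and its transpose have isomorphic cokernels. So this sum equals $(Dg,h\bullet Df)=(D(h\bullet Df),g)$.
\end{proof}

\subsection{} A function $f$ on rank $n$ bundles, with arbitrary support, is a \emph{cusp form} if $(f,[V][W])=0$ for all nonzero bundles $V,W$. It is a \emph{cusp eigenform} if it is also a nonzero eigenvector of all the Hecke operators. A cusp form vanishes on unstable bundles, since their Harder--Narasimhan filtrations split. Hence its homogeneous components lie in $\Hv$.

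\section{Twisted spherical Hall algebras}\label{S:tw}

We now introduce Fratila's generators and the relations they will be shown to satisfy.

\subsection{} For $y\in A_N$ let $\ov y$ be the closed point below $y$. For a character $\chi$ of $A_N$ put
\[
P_\chi=\sum_{y\in A_N}\chi(y)\,p_{N/|\ov y|,\,\ov y}\ \in\Ht .
\]
This depends only on the $F$-orbit of $\chi$. By Fourier inversion, the $P_\chi$ span the same space as the $p_{k,x}$ with $k|x|=N$. In particular
\begin{equation}\label{E:origin}
p_{N,x_0}=\frac1{|A_N|}\sum_\chi P_\chi .
\end{equation}
The stabilizer of $y$ in $\ZZ/N$ has order $N/|\ov y|$, so
\begin{equation}\label{E:orth}
(P_\chi,P_\psi)=\sum_{i\in\ZZ/N}\sum_{y\in A_N}\frac{\chi(y)\ov{\psi(F^iy)}}{q^N-1}
=\frac{|A_N|}{q^N-1}\,\#\{i\in\ZZ/N:\chi=\psi\circ F^i\}.
\end{equation}

\begin{defin}
Let $\rho\in\cP_n$ and $\x\in\Z^*$. Write $\x=\gamma(0,k)$ with $\gamma\in\SL_2(\ZZ)$ and $k=\delta(\x)$. With $\Nm:A_{nk}\to A_n$, set
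\[
T^\rho_{n\x}=\frac{[nk]}{nk}\,\gamma\cdot P_{\rho\circ\Nm},\qquad
u^\rho_\x=(-1)^{(n-1)k}\,T^\rho_{n\x},\qquad
T^\rho_n=\sum_{d\in\ZZ}T^\rho_{(n,nd)}.
\]
The \emph{twisted spherical Hall algebra} $\U^\rho\subset\DHH$ is generated by the $u_\x^\rho$ with $\x\in\Z^*$. Its positive part $\U^{\rho,+}\subset\HH$ is generated by those with $\x\in\Z^+$.
\end{defin}

The choice of $\gamma$ does not matter: the stabilizer of $(0,1)$ is generated by $S$, which fixes $\Ht$. The $T^\rho_{n\x}$ are the generators of~\cite{Fr}, with the norm omitted from the notation. The sign in $u^\rho_\x$ is needed for the relations below when $n$ is even. We have
\[
\gamma\cdot u^\rho_\x=u^\rho_{\gamma\x},\qquad\qquad u^\rho_{-\x}=(u^\rho_\x)^-\quad(\x\in\Z^+),
\]
the second because $\iota^*P_\chi=\ov{P_\chi}$. Equivalences of categories preserve the hermitian form, so~\eqref{E:orth} gives
\begin{equation}\label{E:norm}
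(u^\rho_\x,u^\eta_\y)=\delta_{\rho\eta}\,\delta_{\x\y}\,c_{n\delta(\x)}/\kappa_n
\qquad(\rho\in\cP_n,\ \eta\in\cP,\ \x,\y\in\Z^+).
\end{equation}

\subsection{} Call a monomial in elements indexed by $\Z^*$ \emph{ordered} if the arguments of the indices, taken in $(-\pi/2,3\pi/2]$, weakly increase. We identify ordered monomials which differ by permuting factors of equal argument.

\begin{lemma}\label{L:basis}
The elements $u^\rho_\x$ and $u^\eta_\y$ commute if $\x,\y$ are proportional. The ordered monomials in the $u^\rho_\x$, with $\rho\in\cP$ and $\x\in\Z^*$, form a basis of $\DHH$. Those with all indices in $\Z^+$ form a basis of $\HH$.
\end{lemma}
\begin{proof}
For the first claim, move $\x$ and $\y$ to the vertical axis. The algebra $\Ht$ is commutative, and for primitive $a,b$ relation~\eqref{E:double} reads $b^-a=ab^-$.

By Fourier inversion and~\eqref{E:orth}, the $u^\rho_{(0,k)}$ with $k\geq1$ form a basis of the span of the power sums. So they freely generate the commutative algebra $\Ht$. Transport this to each $\Cc_\mu$. As Harder--Narasimhan filtrations split, $\HH$ is the ordered tensor product of the Hall algebras of the $\Cc_\mu$. Finally $\DHH=\HH\ot\HH^-$.
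\end{proof}

\subsection{} The next algebra is denoted $\boldsymbol{\cE}^n_{\sigma,\ov\sigma}$ in~\cite{Fr}, where $\sigma,\ov\sigma$ are the Frobenius eigenvalues of $X$, so that $|A_N|=(1-\sigma^N)(1-\ov\sigma^N)$.

\begin{defin}
The algebra $\cE^n$ has generators $t_\x$, $\x\in\Z^*$, and the following relations.
\begin{enumerate}
\item[(R1)] $[t_\x,t_\y]=0$ if $\x,\y$ are proportional.
\item[(R2)] If $\x,\y$ are not proportional, $\delta(\x)=1$, and the triangle with vertices $0,\x,\x+\y$ has no interior lattice point, then
\[
[t_\y,t_\x]=\operatorname{sign}\det(\x,\y)\;c_{n\delta(\y)}\,\theta_{\x+\y}/\kappa_n .
\]
\end{enumerate}
Here $1+\sum_{k\ge1}\theta_{k\z}s^k=\exp(\kappa_n\sum_{k\ge1}t_{k\z}s^k)$ whenever $\delta(\z)=1$. The algebra $\cE^{n,+}$ is defined in the same way, with all indices in $\Z^+$.
\end{defin}

\begin{thm}[{\cite[\S5]{BS}, see also \cite[\S1.2]{S2}}]\label{T:BS}
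For any elliptic curve over a finite field, the ordered monomials in the $t_\x$ form bases of $\cE^1$ and of $\cE^{1,+}$.
\end{thm}

This applies to every $n$. Indeed, if primes denote the constants of the curve $X_n/\ff_{q^n}$, then $c_{nk}=\frac{[n]}nc'_k$ and $\kappa_n=\frac n{[n]}\kappa'_1$. So $t_\x\mapsto\frac{[n]}nt'_\x$ identifies $\cE^n$ and $\cE^{n,+}$ with the algebras $\cE^1$ and $\cE^{1,+}$ of $X_n$.

\section{The main results}\label{S:main}

We can now state the two theorems of~\cite{Fr} in full.

\begin{thm}\label{T:cusp}
Let $n\ge1$ and $d\in\ZZ$.
\begin{enumerate}
\item If $n\nmid d$, every cusp form of rank $n$ and degree $d$ is zero.
\item The $T^\rho_{(n,nd)}$, $\rho\in\cP_n$, form a basis of the cusp forms of rank $n$ and degree $nd$.
\item Each $T^\rho_n$ is a cusp eigenform. The cusp eigenforms of rank $n$ are exactly the functions $a\sum_d\lambda^dT^\rho_{(n,nd)}$ with $\rho\in\cP_n$ and $a,\lambda\in\C^\times$.
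\end{enumerate}
\end{thm}

\begin{thm}\label{T:Hall}\leavevmode
\begin{enumerate}
\item For $\rho\in\cP_n$, the assignment $t_\x\mapsto u^\rho_\x$ gives isomorphisms $\cE^n\simeq\U^\rho$ and $\cE^{n,+}\simeq\U^{\rho,+}$.
\item For $\rho\ne\eta$ in $\cP$, the algebras $\U^\rho$ and $\U^\eta$ centralize each other.
\item Multiplication gives an isomorphism of bialgebras $\bigotimes'_{\rho\in\cP}\U^{\rho,+}\simeq\HH$ and an isomorphism of algebras $\bigotimes'_{\rho\in\cP}\U^\rho\simeq\DHH$. Here $\bigotimes'$ is the restricted tensor product.
\end{enumerate}
\end{thm}

\section{Vanishing of Hecke operators}\label{S:van}

This section contains all the geometry. We write $P_\chi$ as a trace of Frobenius and then prove the vanishing statement.

\subsection{} Let $\cT_N$ be the stack of torsion sheaves of length $N$. Let $\pi:\widetilde\cT_N\to\cT_N$ be the proper map whose fibre over $\tau$ classifies the complete flags $0=\tau_0\subset\dots\subset\tau_N=\tau$. The support of $\tau_j/\tau_{j-1}$ defines a map $z_j:\widetilde\cT_N\to X$. For a $\Ql$-local system $E$ on $X$ put
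\[
\Spr^N_E=R\pi_*(z_1^*E\ot\dots\ot z_N^*E).
\]
Locally $\pi$ is the Grothendieck--Springer map of $\mathfrak{gl}_N$, and Springer theory gives the following.

\begin{thm}[{Laumon \cite[\S3]{La1}, see also \cite[\S2]{La3}, \cite[\S3.3]{FGKV}}]\label{T:Laumon}
The group $\mathfrak S_N$ acts on $\Spr_E^N$. Its invariants form a direct summand $\cL^N_E$, whose trace of Frobenius at $\bigoplus_x\cO_x^{(\mu_x)}$ is
\[
\prod_x\ \sum_{|\lambda|=|\mu_x|}s_\lambda(\Fr_x|E)\,\widetilde K_{\lambda\mu_x}(q_x).
\]
\end{thm}

Here $s_\lambda$ is evaluated at the eigenvalues of $\Fr_x$. By the Cauchy identity, the trace function of $\cL^N_E$ is therefore the degree $N$ part of
\begin{equation}\label{E:Cauchy}
\prod_x\sum_\lambda s_\lambda(\Fr_x|E)\,s_{\lambda,x}
=\exp\Big(\sum_{x}\sum_{k\ge1}\tr(\Fr_x^k|E)\,\frac{p_{k,x}}k\Big).
\end{equation}

\subsection{} The Lang isogeny attaches to a character $\chi$ of $A_N$ a rank one local system $L_\chi$ on $X_N$ \cite[Sommes trig., \S1]{De}. Its trace function on $A_M$, for $N\mid M$, is $\chi\circ\Nm$. Its pullback under the group law is $L_\chi\boxtimes L_\chi$. Let $E_\chi$ be the direct image of $L_\chi$ on $X$. Over $X_N$ it splits as $\bigoplus_{i\in\ZZ/N}L_{\chi\circ F^i}$.

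\begin{lemma}\label{L:trace}\leavevmode
\begin{enumerate}
\item The trace function of $\cL^N_{E_\chi}$ is $P_\chi$.
\item If $\chi$ and $\psi$ have different types, then $L_\chi\not\simeq L_\psi$ on $\ov X$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Frobenius permutes the $N$ summands of $E_\chi$ cyclically. Hence $\tr(\Fr_x^k|E_\chi)$ is zero if $k|x|<N$, and equals $k\sum_{\ov y=x}\chi(y)$ if $k|x|=N$. So the exponent in~\eqref{E:Cauchy} begins in degree $N$, with the term $P_\chi$.

(2) Suppose that they are isomorphic on $\ov X$. On a curve $X_M$ where both are defined, their trace functions are then proportional. Both equal $1$ at $x_0$. Thus $\chi\circ\Nm=\psi\circ\Nm$ on $A_M$, and the types agree.
\end{proof}

\subsection{} We come to the key statement.

\begin{prop}\label{P:van}
Let $\rho\in\cP_n$, and let $\chi$ be a character of $A_N$ whose type is not $\rho$. Then $P_\chi\bullet T^\rho_{(n,0)}=0$.
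\end{prop}
\begin{proof}
Fix a bundle $W$ of rank $n$ and degree $N$. The semistable subsheaves $V\subset W$ of rank $n$ and degree $0$ form an open subscheme $Q$ of a Quot scheme. We must show that
\[
\sum_{V\in Q(\ff_q)}P_\rho(\Phi^{-1}V)\,P_\chi(W/V)=0 .
\]
Let $\alpha:Q\to\cT_n$ and $\beta:Q\to\cT_N$ send $V$ to $\Phi^{-1}V$ and to $W/V$. By Lemma~\ref{L:trace}(1) and the Grothendieck--Lefschetz formula, the sum is the trace of Frobenius on $R\Gamma_c(Q_{\ov\ff_q},\alpha^*\cL^n_{E_\rho}\ot\beta^*\cL^N_{E_\chi})$. This complex is a direct summand of
\begin{equation}\label{E:big}
R\Gamma_c\big(Q_{\ov\ff_q},\ \alpha^*\Spr^n_{E_\rho}\ot\beta^*\Spr^N_{E_\chi}\big).
\end{equation}
We show that~\eqref{E:big} is zero, working over $\ov\ff_q$ from now on.

The functor $\Phi$ turns complete flags of $\Phi^{-1}V$ into complete flags of degree zero subbundles of $V$. So let $Z$ be the scheme of chains
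\[
0=V_0\subset V_1\subset\dots\subset V_n=W_0\subset W_1\subset\dots\subset W_N=W
\]
with $V_i/V_{i-1}\simeq\cO(y_i-x_0)$ and $W_j/W_{j-1}\simeq\cO_{z_j}$ for some points $y_i,z_j\in\ov X$. By proper base change and the K\"unneth formula,~\eqref{E:big} is a direct sum of complexes $R\Gamma_c(Z,\cM)$, where
\[
\cM=\bigotimes_{i=1}^ny_i^*L_i\ \ot\ \bigotimes_{j=1}^Nz_j^*M_j
\]
and the $L_i$ and $M_j$ are among the rank one summands of $E_\rho$ and $E_\chi$ respectively. By Lemma~\ref{L:trace}(2), no $L_i$ is isomorphic to $M_1$.

The quotient $W_1/W_0$ is a line in the $n$-dimensional space $W_0(z_1)/W_0$, which carries the complete flag $V_i(z_1)/V_i$. Let $Z_m\subset Z$ be the locally closed subscheme where this line lies in the $m$-th step of the flag but not in the previous one. The $Z_m$, $1\le m\le n$, partition $Z$, so it suffices to treat one of them.

On $Z_m$ put $V_i'=V_i$ for $i<m$, and for $i\ge m$ let $V'_i\subset V_i(z_1)$ be the preimage of the line. Then $V'_\bullet$ is a complete flag of subbundles of $W_1$, with
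\begin{equation}\label{E:gr}
V'_i/V'_{i-1}=V_i/V_{i-1}\quad(i\ne m),\qquad V'_m/V'_{m-1}=(V_m/V_{m-1})(z_1).
\end{equation}
Consider the morphism from $Z_m$ to a scheme of flags of $W$ which remembers only $V'_\bullet$ and $W_1\subset\dots\subset W_N$. A point of a nonempty geometric fibre is given by an arbitrary $z_1\in\ov X$ and a hyperplane of $W_1|_{z_1}$ containing $V'_{m-1}|_{z_1}$ but not $V'_m|_{z_1}$. Indeed, $W_0$ is the preimage of this hyperplane, and $V_i=V'_i\cap W_0$. So $z_1$ makes the fibre an $\mathbb A^{n-m}$-bundle over $\ov X$.

On this fibre the points $z_j$ with $j\neq1$ are constant. By~\eqref{E:gr}, so are the $y_i$ with $i\ne m$, while $y_m=w\ominus z_1$ for the fixed point $w$ with $V'_m/V'_{m-1}\simeq\cO(w)$. Thus $\cM$ restricts to the pullback of the nontrivial rank one local system $M_1\ot L_m^{-1}$ on $\ov X$. This local system has $H^0=H^2=0$, and its Euler characteristic is zero because the genus is one. So $\cM$ has no compactly supported cohomology on any fibre, and $R\Gamma_c(Z_m,\cM)=0$.
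\end{proof}

\section{Proofs of the main results}\label{S:proofs}

Fix $\rho\in\cP_n$ and abbreviate
\[
f_d=u^\rho_{(1,d)}=S^df_0,\qquad p_j=p_{j,x_0},\qquad e_j=e_{j,x_0}.
\]
In four steps we compute the Hecke action on the $f_d$, prove that they are cuspidal, find their coproduct, and check the relations of $\cE^n$.

\subsection{Step 1: the Hecke action} We claim that for $\eta\in\cP$ and $k\ge1$,
\begin{equation}\label{E:Hecke}
u^\eta_{(0,k)}\bullet f_d=\delta_{\rho\eta}\,c_{nk}\,f_{d+k},\qquad
(u^\eta_{(0,k)})^*f_d=\delta_{\rho\eta}\,c_{nk}\,f_{d-k}.
\end{equation}
By~\eqref{E:dual} we have $Df_d=f_{-d}$, so Lemma~\ref{L:adj} reduces the second formula to the first. For $\eta\ne\rho$ the first is Proposition~\ref{P:van}.

If $0<j<n$, no character of $A_j$ has type $\rho$. By~\eqref{E:origin}, the operators $p_1,\dots,p_{n-1}$ therefore kill the $f_d$, and so do $e_1,\dots,e_{n-1}$. In view of~\eqref{E:top}, the series $\sum_je_js^j$ acts on the span of the $f_d$ as $1+v^nSs^n$. Its logarithm is $\sum_j(-1)^{j-1}p_js^j/j$, whence
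\[
p_{nk}\bullet f_d=(-1)^{(n-1)k}\,n\,v^{nk}f_{d+k}.
\]
On the other hand, only the $n$ characters of type $\rho$ contribute to~\eqref{E:origin}, so
\[
p_{nk}\bullet f_d=\frac n{|A_{nk}|}\,P_{\rho\circ\Nm}\bullet f_d .
\]
Comparing the two expressions gives~\eqref{E:Hecke} for $\eta=\rho$.

\subsection{Step 2: cuspidality} It suffices to treat $f_0$. Let $a,b\in\Hv$ be homogeneous of ranks $r$ and $n-r$, with $0<r<n$. For $1\le j\le r$ we have $p_j^*f_0=0$, by~\eqref{E:origin} and~\eqref{E:Hecke}. Since $p_j$ acts by a derivation, this means
\[
(f_0,(p_j\bullet a)\,b)=-(f_0,a\,(p_j\bullet b)).
\]
Write $e_r$ as a polynomial in $p_1,\dots,p_r$, and let $\tilde e$ be the same polynomial in $-p_1,\dots,-p_r$. By~\eqref{E:top}, $a=v^{-rk}e_r^k\bullet S^{-k}a$ for every $k\ge0$. Therefore
\[
(f_0,ab)=v^{-rk}\big(f_0,\ (S^{-k}a)\,(\tilde e^{\,k}\bullet b)\big).
\]
For large $k$ the degree $\deg b+rk$ of the last factor is positive. As $f_0$ is supported on semistable bundles of degree zero, the pairing vanishes.

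\subsection{Step 3: the coproduct} Define $\theta_k\in\Ht$ by
\[
\sum_{k\ge0}\theta_ks^k=\exp\Big(\kappa_n\sum_{k\ge1}u^\rho_{(0,k)}s^k\Big).
\]
We claim that
\begin{equation}\label{E:cop}
\Delta f_d=f_d\ot1+\sum_{k\ge0}\theta_k\ot f_{d-k}.
\end{equation}
We compute $(f_d,[\cF][\cG])$ for $\cG\ne0$. It vanishes unless $\cG$ is a bundle. In that case write $\cF=V\oplus\tau$, with $V$ a bundle and $\tau$ torsion. The pairing is a multiple of $(f_d,[V]([\tau]\bullet[\cG]))$, which is zero by Step~2 unless $V=0$. So~\eqref{E:cop} amounts to
\[
h^*f_d=\sum_{k\ge0}(\theta_k,h)\,f_{d-k}\qquad(h\in\Ht).
\]
The $h$ for which this holds for all $d$ form a subalgebra, because $\Delta\theta_k=\sum_{i+j=k}\theta_i\ot\theta_j$. It remains to take $h=u^\eta_{(0,l)}$. A primitive element is orthogonal to products of two or more elements of positive degree, so $(\theta_k,h)=\kappa_n(u^\rho_{(0,k)},h)$ for $k\ge1$. The identity now follows from~\eqref{E:norm} and~\eqref{E:Hecke}.

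\subsection{Step 4: the relations} Put $\theta_{(0,k)}=\theta_k$ and $\theta_{(0,-k)}=\theta_k^-$. For $k\ge1$ and $\eta\in\cP$ we have
\begin{align}
[u^\eta_{(0,\pm k)},u^\rho_{(1,0)}]&=\pm\,\delta_{\rho\eta}\,c_{nk}\,u^\rho_{(1,\pm k)},\label{E:r1}\\
[u^\rho_{(-1,\pm k)},u^\rho_{(1,0)}]&=\pm\,c_n\,\theta_{(0,\pm k)}/\kappa_n.\label{E:r2}
\end{align}
Indeed,~\eqref{E:r1} with the upper sign is~\eqref{E:Hecke} together with Lemma~\ref{L:der}. For the other cases, insert~\eqref{E:cop} into~\eqref{E:double}, taking $a=f_0$ and $b$ equal to $h=u^\eta_{(0,k)}$ or to $f_j$. With the convention $\theta_i=0$ for $i<0$, this gives
\[
h^-f_0+h^*f_0=f_0h^-,\qquad
f_j^-f_0+\|f_0\|^2\theta_j^-=f_0f_j^-+\|f_0\|^2\theta_{-j}.
\]
Now use~\eqref{E:Hecke} in the first identity. In the second, take $j=\mp k$ and use $\|f_0\|^2=c_n/\kappa_n$.

The $u^\rho_\x$ satisfy (R1) by Lemma~\ref{L:basis}. Let $\x,\y$ be as in (R2), and put $k=\delta(\y)$ and $l=\delta(\x+\y)$. Pick's formula gives $|\det(\x,\y)|=k+l-1$. This number equals $|\det(\x+\y,\y)|$, so it is divisible by $kl$. Hence $l=1$ or $k=1$.

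If $l=1$, then $\x$ and $\y/k$ form a basis of $\ZZ^2$, and $\SL_2(\ZZ)$ moves $(\x,\y)$ to $((1,0),(0,\pm k))$. If $k=1$, then $\x$ and $(\x+\y)/l$ form a basis, and $(\x,\y)$ moves to $((1,0),(-1,\pm l))$. In these positions (R2) is~\eqref{E:r1} or~\eqref{E:r2}. So $t_\x\mapsto u_\x^\rho$ defines surjections $\cE^n\to\U^\rho$ and $\cE^{n,+}\to\U^{\rho,+}$.

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{T:Hall}]
By Step~4 and Lemma~\ref{L:gen}, $\U^\rho$ is generated by $u^\rho_{(\pm1,0)}$ and $u^\rho_{(0,\pm1)}$. Take one such generator for $\rho$ and one for $\eta\ne\rho$. If their indices are proportional, they commute by Lemma~\ref{L:basis}. Otherwise they commute by~\eqref{E:r1}, after a rotation in $\SL_2(\ZZ)$. This proves (2).

We therefore have algebra homomorphisms
\[
\sideset{}{'}\bigotimes_{n,\ \rho\in\cP_n}\cE^n\longrightarrow\DHH,\qquad\qquad
\sideset{}{'}\bigotimes_{n,\ \rho\in\cP_n}\cE^{n,+}\longrightarrow\HH .
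\]
By Theorem~\ref{T:BS}, the tensor products of ordered monomials form a basis of each source. By (2), this basis is mapped bijectively onto the basis of Lemma~\ref{L:basis}. So both maps are isomorphisms, which proves (1) and the assertions on algebras in (3).

Finally, by Lemma~\ref{L:gen}, $\U^{\rho,+}$ is generated by the $u^\rho_{(1,d)}$ and the primitive elements $u^\rho_{(0,k)}$. By~\eqref{E:cop} it is a sub-bialgebra. As $\Delta$ is multiplicative, the multiplication map $\bigotimes'\U^{\rho,+}\to\HH$ respects coproducts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:cusp}]
The elements $u^\rho_{(1,d)}=\pm T^\rho_{(n,nd)}$ are cusp forms by Step~2. They are nonzero and pairwise orthogonal by~\eqref{E:norm}. Together with the $u^\rho_{(0,k)}$ they generate $\HH$. By~\eqref{E:Hecke} and Lemma~\ref{L:der}, we may move the torsion generators to the right. So $\HH$ is spanned by the products
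\[
u^{\rho_1}_{(1,d_1)}\cdots u^{\rho_s}_{(1,d_s)}\,h,\qquad h\in\Ht\text{ homogeneous}.
\]
A cusp form is orthogonal to such a product unless $s=1$ and $h$ is a scalar. Hence a cusp form orthogonal to all the $u^\rho_{(1,d)}$ is zero. This proves (1) and (2).

Every cusp form of rank $n$ is thus a sum $g=\sum_{\rho\in\cP_n}\sum_da_{\rho,d}\,T^\rho_{(n,nd)}$. By~\eqref{E:Hecke}, the functions listed in (3) are eigenforms. Conversely, let $g$ be an eigenform with nonzero $\rho$-component. The operator $u^\rho_{(0,1)}$ acts on this component by the invertible map $c_nS$, and it kills the other components. Its eigenvalue is therefore nonzero, the other components vanish, and $g$ is an eigenvector of $S$. This means that $a_{\rho,d}=a\lambda^d$ with $a,\lambda\in\C^\times$.
\end{proof}

\appendix
\section{}

\begin{lemma}\label{L:norm}
For $n\mid N$, the map $\psi\mapsto\psi\circ\Nm$ is an $F$-equivariant bijection from the characters of $A_n$ to the characters of $A_N$ fixed by $F^n$. In particular, it matches the primitive characters of $A_n$ with the characters of $A_N$ whose orbit has $n$ elements.
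\end{lemma}
\begin{proof}
The endomorphism $\Nm=1+F^n+\dots+F^{N-n}$ of $\ov X$ satisfies $(F^n-1)\Nm=F^N-1$. So it is an isogeny, and $\Nm(y)\in A_n$ if and only if $y\in A_N$. Hence $\Nm:A_N\to A_n$ is onto. Its kernel contains $(F^n-1)A_N$, which also has index $|A_n|$ in $A_N$. Thus $A_N/(F^n-1)A_N\simeq A_n$.
\end{proof}

\begin{lemma}\label{L:gen}
The algebra $\cE^{n,+}$ is generated by the $t_{(1,d)}$, $d\in\ZZ$, and the $t_{(0,k)}$, $k\ge1$. The algebra $\cE^n$ is generated by $t_{(\pm1,0)}$ and $t_{(0,\pm1)}$.
\end{lemma}
\begin{proof}
Write $\rk$ for the first coordinate. Let $\z=k\z_0$ with $k=\delta(\z)$ and $\rk\z\ge2$. Choose $\x$ with $\det(\x,\z_0)=1$ and $1\le\rk\x\le\rk\z_0$. Equality on the right forces $\rk\z_0=1$, so in all cases $\rk\x<\rk\z$. We have $\delta(\x)=\delta(\z-\x)=1$. The triangle $0,\x,\z$ has lattice height one over the side $[0,\z]$, so it has no interior lattice point. By (R2),
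\[
[t_{\z-\x},t_\x]=c_nt_\z+(\text{a polynomial in the }t_{i\z_0},\ 0<i<k).
\]
This expresses $t_\z$ through generators of smaller rank, and the first claim follows.

Now let $B\subset\cE^n$ be generated by the four given elements. Commutators with $t_{(0,\pm1)}$ show that $B$ contains all the $t_{(\pm1,d)}$. The relation $[t_{(-1,k)},t_{(1,0)}]=c_n\theta_{(0,k)}/\kappa_n$ then shows that it contains all the $t_{(0,k)}$ with $k\ge1$. So $t_\x\in B$ for $\x\in\Z^+$. Since $B$ is stable under the automorphism $t_\x\mapsto t_{-\x}$, it equals $\cE^n$.
\end{proof}

\end{document}
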